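\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\I}{{\mathcal{I}}}
\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\O}{{\mathcal{O}}}
\renewcommand{\phi}{\varphi}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\cpr}{\rtimes_{\alpha}^{r}\,{\mathcal{G}}}

\begin{document}

\title[Annihilators and crossed products]{Annihilators and the Hao-Ng isomorphism for discrete groups}
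\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Katsoulis' theorem that
\[
\O_X \cpr \simeq \O_{X\cpr}
\]
whenever a discrete group $\G$ acts on a $\ca$-correspondence $(X,\C)$. It rests on one lemma: no non-zero element of $\O_X$ annihilates both $X$ and the kernel of the left action. Applied to $X$, the lemma produces the canonical map. Applied to $X\cpr$, it shows that this map is injective. The proof assumes neither the theory of $\ca$-envelopes nor the gauge-invariant uniqueness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a locally compact group $\G$ acts on a $\ca$-correspondence $(X,\C)$. One may form the Cuntz-Pimsner algebra and the reduced crossed product in either order, and the \textit{reduced Hao-Ng isomorphism}
\begin{equation}\label{HN}
\O_X \cpr \simeq \O_{X\cpr}
\end{equation}
says that the order does not matter. It was proved for amenable groups by Hao and Ng \cite{HN}, and for exact discrete groups by B\'edos, Kaliszewski, Quigg and Robertson \cite{BKQR}. Katsoulis \cite[Theorem 3.2]{Kat} obtained it for all discrete groups and all non-degenerate correspondences. His proof uses maximal dilations \cite{DrMc}, non-selfadjoint crossed products \cite{KR}, and the identification of $\O_X$ with the $\ca$-envelope of the tensor algebra \cite{KK}. Arbitrary locally compact groups have since been treated by Dor-On and Thompson \cite{DT} and by Mukohara and Suzuki \cite[Theorem 6.1]{MS}. For product systems see \cite{KP, Par}.

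The simplest earlier proof known to us is that of Mukohara and Suzuki, which is selfadjoint and allows degenerate correspondences. As described in \cite[Section 1.2]{Par}, it is a short deduction from three results: reduced crossed products preserve injective homomorphisms, they preserve essential ideals, and Katsura's gauge-invariant uniqueness theorem \cite[Theorem 6.4]{Katsura} holds.

Our aim is to prove Katsoulis' theorem (Theorem~\ref{main}) directly from the definition of $\O_X$. The simplification is that the existence of the canonical map and its injectivity do not need separate tools. Both come from Lemma~\ref{key}, which says that for $d\in\O_X$,
\begin{equation}\label{property}
dX=0 \ \text{ and } \ d\ker\phi_X=0 \quad\Longrightarrow\quad d=0,
\end{equation}
and whose proof is one paragraph. Together with a gauge action, this property characterizes $\O_X$ (Theorem~\ref{recognize}). It mentions neither compact operators nor Katsura's ideal, so these need not be computed for $X\cpr$, and it passes to the crossed product in one line. Thus the uniqueness theorem and the theorem on essential ideals are both replaced by a single lemma. Beyond general $\ca$-algebra theory, we quote only the embedding of $\C$ in $\O_X$ and the textbook description of a discrete reduced crossed product. Non-degeneracy is not needed.

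The individual devices have predecessors. The filtration of the fixed point algebra is the one in \cite{Katsura}. The use of an approximate unit of the compacts, and the descent along the filtration by compression, follow \cite{Katsura} and especially Kakariadis' proof of the uniqueness theorem \cite{Kak}. Testing covariance against $X$ and $\ker\phi_X$ is in the spirit of Sehnem's strong covariance \cite{Seh}. Our passage to the crossed product is a one-sided counterpart of the essential ideal step in \cite{MS}, and the conditional expectation was used to verify relations in a crossed product correspondence in \cite{KP}; see also \cite{BKQR}. Our contribution is to observe that (\ref{property}) holds on all of $\O_X$ and carries the entire proof.

The last section is not needed for Theorem~\ref{main}. There we show that the same lemma yields (\ref{HN}) for locally compact groups, and we recover the $\ca$-envelope identity from which Katsoulis deduced his theorem. Full crossed products are not considered in this paper.

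\section{Cuntz-Pimsner algebras and their annihilators}

We write $[S]$ for the closed linear span of a set $S$. Let $(X,\C)$ be a $\ca$-correspondence with left action $\phi_X$, and put $N_X\equiv\ker\phi_X$.

We recall the definition of $\O_X$ from \cite{Katsura}. A \textit{representation} of $(X,\C)$ in a $\ca$-algebra $\D$ consists of a $*$-homomorphism $\pi\colon\C\to\D$ and a linear map $t\colon X\to\D$ with $\pi(c)t(x)=t(\phi_X(c)x)$ and $t(x)^*t(y)=\pi(\langle x,y\rangle)$. It induces a $*$-homomorphism $\psi_t\colon\theta_{x,y}\mapsto t(x)t(y)^*$ from $\K(X)$ onto $[t(X)t(X)^*]$, which satisfies $\psi_t(T)t(x)=t(Tx)$. The representation is \textit{covariant} if
\[
\pi(c)=\psi_t(\phi_X(c))\quad\text{whenever }\phi_X(c)\in\K(X)\text{ and }cN_X=0.
\]
The algebra $\O_X$ is generated by the universal covariant representation, and for that representation $\pi$ is injective \cite[Proposition 4.11]{Katsura}.

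When $\pi$ is injective, $t$ is isometric. We then drop both from the notation and say that $\D$ \textit{contains} $(X,\C)$. In that case $\C X\subseteq X=[X\C]$ and $X^*X\subseteq\C$. Moreover $N_X=\{c\in\C : cX=0\}$, and since $N_X$ is selfadjoint, $X^*N_X=0$.

\begin{definition}
If $\D$ contains $(X,\C)$, we set
\[
\Ann(X,\D)\equiv\{d\in\D : dw=0\text{ for all }w\in X\cup N_X\}.
\]
\end{definition}

Let $c\in\C$ and $T\in\K(X)$. The element $c-\psi_t(T)$ annihilates $X$ exactly when $\phi_X(c)=T$, and it annihilates $N_X$ exactly when $cN_X=0$. So the definition of covariance reads
\begin{equation}\label{cov}
\Ann(X,\D)\cap\big(\C+[XX^*]\big)=0.
\end{equation}

We say that $\D$ \textit{admits a gauge action} if for each $\zeta\in\bbT$ it has an automorphism $\gamma_\zeta$ with $\gamma_\zeta(c)=c$ and $\gamma_\zeta(x)=\zeta x$, for $c\in\C$ and $x\in X$. By universality $\O_X$ admits one, and $P(a)\equiv\int_\bbT\gamma_\zeta(a)\,d\zeta$ is a faithful conditional expectation of $\O_X$ onto the fixed point algebra $\F$. Put
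\[
\F_0\equiv\C,\qquad \F_{n+1}\equiv\C+[X\F_nX^*].
\]
The sum of a $\ca$-subalgebra and a closed ideal is closed. Hence the $\F_n$ form an increasing sequence of $\ca$-subalgebras of $\F$, and $\C+[X\F X^*]$ is closed as well. The monomials $x_1\cdots x_n\,c\,y_m^*\cdots y_1^*$ span a dense subspace of $\O_X$, and $P$ kills those with $n\neq m$. Therefore
\begin{equation}\label{core}
\F=\overline{\textstyle\bigcup_n\F_n}=\C+[X\F X^*].
\end{equation}
Finally, the relations $X^*X\subseteq\C$ and $X^*N_X=0$ give
\begin{equation}\label{descent}
w^*\F_{n+1}w\subseteq\F_n\quad\text{for all }w\in X\cup N_X.
\end{equation}

Here is the lemma on which everything rests.

\begin{lemma}\label{key}
For every $\ca$-correspondence $(X,\C)$ we have $\Ann(X,\O_X)=0$.
\end{lemma}

\begin{proof}
Let $d\in\Ann(X,\O_X)$. This set is a closed gauge-invariant left ideal, so it contains $z\equiv P(d^*d)$. By (\ref{core}), $z=c-k$ with $c\in\C$ and $k\in[X\F X^*]$. Let $\{e_i\}$ be an approximate unit for the $\ca$-algebra $[XX^*]$. Then $ze_i=0$, and $x^*e_i\to x^*$ for all $x\in X$. Hence
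\[
k=\lim_i ke_i=\lim_i ce_i\in[XX^*].
\]
Now (\ref{cov}) gives $z=0$, and so $d=0$ because $P$ is faithful.
\end{proof}

Conversely, this property identifies $\O_X$.

\begin{theorem}\label{recognize}
Let $\D$ be a $\ca$-algebra which contains $(X,\C)$, is generated by it, and admits a gauge action. If $\Ann(X,\D)=0$, then the identity map on $(X,\C)$ extends to a $*$-isomorphism $\Phi\colon\O_X\to\D$.
\end{theorem}

\begin{proof}
Condition (\ref{cov}) holds trivially, so $\Phi$ exists as a surjective $*$-homomorphism. It is injective on $\F_0=\C$. Assume that it is injective on $\F_n$, and let $z\in\F_{n+1}\cap\ker\Phi$. For $w\in X\cup N_X$, (\ref{descent}) gives $(zw)^*(zw)\in\F_n\cap\ker\Phi=0$, and so $z=0$ by Lemma~\ref{key}. Thus $\Phi$ is isometric on every $\F_n$, and hence on $\F$. Since $\ker\Phi$ is gauge-invariant, any $a\in\ker\Phi$ satisfies $P(a^*a)\in\F\cap\ker\Phi=0$, and so $a=0$.
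\end{proof}

\section{The isomorphism for discrete groups}

Let a discrete group $\G$ act on $(X,\C)$. By universality, this amounts to an action $\alpha$ of $\G$ on $\O_X$ with $\alpha_g(\C)=\C$ and $\alpha_g(X)=X$ for all $g\in\G$; see \cite[Lemma 2.6]{HN}.

We use the standard description of the reduced crossed product \cite[Section 4.1]{BO}. The algebra $\O_X\cpr$ contains $\O_X$ and is the closed span of the elements $au_g$, with $a\in\O_X$ and $g\in\G$, where the unitary multipliers $u_g$ implement $\alpha$. There is a faithful conditional expectation
\[
E\colon\O_X\cpr\longrightarrow\O_X,\qquad E\Big(\sum_g a_gu_g\Big)=a_e.
\]
An automorphism $\beta$ of $\O_X$ which commutes with $\alpha$ induces the automorphism $au_g\mapsto\beta(a)u_g$ of $\O_X\cpr$.

As in \cite[Section 3]{Kat}, the crossed product correspondence is the pair of subspaces
\[
X\cpr=[xu_g : x\in X,\ g\in\G],\qquad \C\cpr=[cu_g : c\in\C,\ g\in\G]
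\]
of $\O_X\cpr$. The module actions are given by multiplication and the inner product by $\langle S,T\rangle=S^*T$. In particular, $\O_X\cpr$ contains $(X\cpr,\C\cpr)$.

\begin{theorem}\label{main}
For any action of a discrete group $\G$ on a $\ca$-correspondence $(X,\C)$, the identity map on $(X\cpr,\C\cpr)$ extends to a $*$-isomorphism
\[
\O_{X\cpr}\simeq\O_X\cpr.
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{recognize} to $(Y,\B)\equiv(X\cpr,\C\cpr)$ and $\D\equiv\O_X\cpr$. The $\ca$-algebra generated by $(Y,\B)$ contains $\C u_g$, $Xu_g$ and $X^*u_g=(Xu_{g^{-1}})^*$ for all $g\in\G$, so it equals $\D$. The gauge action of $\O_X$ commutes with $\alpha$, so it induces a gauge action on $\D$ for $(Y,\B)$.

Let $d\in\Ann(Y,\D)$. Clearly $X\subseteq Y$ and $N_X\subseteq N_Y$. Hence
\begin{equation}\label{oneline}
E(d^*d)\,w=E(d^*dw)=0\quad\text{for all }w\in X\cup N_X.
\end{equation}
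By Lemma~\ref{key} we have $E(d^*d)=0$, and so $d=0$.
\end{proof}

\begin{remark}
The gauge-invariant uniqueness theorem is Theorem~\ref{recognize} with the hypothesis $\Ann(X,\D)=0$ replaced by (\ref{cov}). The proof above uses only (\ref{cov}), so that theorem comes out as a by-product of Lemma~\ref{key}.

A reader who prefers to quote the uniqueness theorem, as is done in \cite{MS}, may skip everything in Section~2 after (\ref{cov}). What remains to be checked is (\ref{cov}) for $(Y,\B)$, and this is just (\ref{oneline}). Indeed, $E$ maps the $*$-algebra $\B+[YY^*]$ into $\C+[XX^*]$. So if $d\in\Ann(Y,\D)$ lies in that algebra, then (\ref{oneline}) and the defining relation (\ref{cov}) of $\O_X$ give $E(d^*d)=0$.
\end{remark}

\section{More on reduced crossed products}

The economy of the preceding proof does not depend on discreteness. For a continuous action of a locally compact group, $X\cpr$ and $\C\cpr$ are the closures of $C_c(\G,X)$ and $C_c(\G,\C)$ in $\O_X\cpr$. Replacing $E$ by a family of compressions, we obtain the theorem of \cite{DT, MS}.

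\begin{theorem}\label{lc}
Theorem~\ref{main} holds for continuous actions of locally compact groups.
\end{theorem}

\begin{proof}
Keep the notation $Y$, $\B$, $\D$, and let $\O_X$ act faithfully on $\H$. Then $\D$ is the closed span of the operators $\pi(a)\lambda(f)$ on $L^2(\G,\H)$, with $a\in\O_X$ and $f\in C_c(\G)$, where
\[
(\pi(a)\xi)(s)=\alpha_s^{-1}(a)\xi(s),\qquad\lambda(f)\xi=f*\xi.
\]
The elements $a$ with $\pi(a)\lambda(C_c(\G))\subseteq\ca(Y,\B)$ form a closed subspace containing $\C$, $X$ and $X^*$. This subspace is an algebra, because $\pi(a)\lambda(f_i)\pi(b)\lambda(f)\to\pi(ab)\lambda(f)$ for the usual approximate unit $\{f_i\}\subseteq C_c(\G)$ of $L^1(\G)$. So $(Y,\B)$ generates $\D$. The gauge action is induced as before.

Let $d\in\Ann(Y,\D)$ and $w\in X\cup N_X$. For all $f\in C_c(\G)$ we have $\pi(w)\lambda(f)\in Y\cup N_Y$, and therefore $d\pi(w)=0$. For $f\in L^2(\G)$ define $V_f\colon\H\to L^2(\G,\H)$ by $V_fh=f(\cdot)h$. Fix $f\in C_c(\G)$ and $\epsilon>0$. Partition the support of $f$ into finitely many Borel sets $U_j$, with points $s_j$ such that $\|\alpha_s(w)-\alpha_{s_j}(w)\|<\epsilon$ for $s\in U_j$. Then
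\[
\Big\|V_fw-\sum_j\pi(\alpha_{s_j}(w))V_{f1_{U_j}}\Big\|\leq\epsilon\|f\|_2.
\]
Since $X\cup N_X$ is $\alpha$-invariant, $d$ annihilates the sum. Hence $dV_fw=0$. Also $V_f^*\D V_f\subseteq\O_X$, because for $a\in\O_X$ and $f'\in C_c(\G)$,
\[
V_f^*\pi(a)\lambda(f')V_f=\int_\G\overline{f(s)}\,(f'*f)(s)\,\alpha_s^{-1}(a)\,ds.
\]
Thus $V_f^*d^*dV_f\in\Ann(X,\O_X)$, and $dV_f=0$ by Lemma~\ref{key}. The ranges of the $V_f$ span a dense subspace, so $d=0$ and Theorem~\ref{recognize} applies.
\end{proof}

For completeness we return to the identity \cite[Theorem 2.5]{Kat}, which our proof has bypassed; see \cite{KP} for a more general version. The argument below is the multiplicative domain argument of \cite{Kat}, applied to the conditional expectation instead of the regular representation.

We need the following facts about an operator algebra $\A$ with a contractive approximate unit \cite{BlLM, Mey}. The approximate unit of $\A$ is also one for $\cenv(\A)$. If $\A$ has no unit, then adjoining one commutes with taking the $\ca$-envelope, and completely isometric homomorphisms remain so after units are adjoined. If $\A$ is unital, then by Hamana's theorem \cite{Ham}, $\cenv(\A)$ is a unital subalgebra of an injective $\ca$-algebra $\I$ on which the identity is the only unital completely positive map fixing $\A$ pointwise.

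\begin{theorem}
Let a discrete group $\G$ act by completely isometric automorphisms on an operator algebra $\A$ with a contractive approximate unit. Then
\[
\cenv(\A\cpr)\simeq\cenv(\A)\cpr.
\]
\end{theorem}

\begin{proof}
Put $\E\equiv\cenv(\A)$ and $\D\equiv\E\cpr$, with conditional expectation $E\colon\D\to\E$. Let $\B\equiv\A\cpr=[au_g : a\in\A,\ g\in\G]$. Then $\D=[\E\B]$, so $\B$ generates $\D$, and there is a $*$-epimorphism $q\colon\D\to\cenv(\B)$ which is completely isometric on $\B$. If $\A$ has no unit, adjoin one to each of these algebras and extend $q$ and $E$ unitally.

Since $\I$ is injective, there is a unital completely positive map $\Psi\colon\cenv(\B)\to\I$ with $\Psi q=E$ on $\B$. The restriction of $\Psi q$ to $\E$ fixes $\A$ and extends to a unital completely positive map on $\I$, so it is the identity. Hence $\E$ lies in the multiplicative domain of $\Psi q$, and
\[
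\Psi q(cb)=cE(b)=E(cb)\quad\text{for all }c\in\E,\ b\in\B.
\]
Thus $\Psi q=E$. As $E$ is faithful on $\cenv(\A)\cpr$, the map $q$ is injective there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKQR} E. B\'edos, S. Kaliszewski, J. Quigg and D. Robertson, \textit{A new look at crossed product correspondences and associated $\ca$-algebras}, J. Math. Anal. Appl. \textbf{426} (2015), 1080--1098.

\bibitem{BlLM} D. Blecher and C. Le Merdy, \textit{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{BO} N. Brown and N. Ozawa, \textit{$\ca$-algebras and finite-dimensional approximations}, Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

\bibitem{DT} A. Dor-On and I. Thompson, \textit{The Hao-Ng isomorphism theorem for reduced crossed products}, arXiv:2505.00587.

\bibitem{DrMc} M. Dritschel and S. McCullough, \textit{Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory \textbf{53} (2005), 159--167.

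\bibitem{Ham} M. Hamana, \textit{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 773--785.

\bibitem{HN} G. Hao and C.-K. Ng, \textit{Crossed products of $\ca$-correspondences by amenable group actions}, J. Math. Anal. Appl. \textbf{345} (2008), 702--707.

\bibitem{Kak} E. Kakariadis, \textit{A note on the gauge invariant uniqueness theorem for $\ca$-correspondences}, Israel J. Math. \textbf{215} (2016), 513--521.

\bibitem{KP} E. Kakariadis and I. A. Paraskevas, \textit{On Fock covariance for product systems and the reduced Hao-Ng isomorphism problem by discrete actions}, arXiv:2403.19764.

\bibitem{Kat} E. Katsoulis, \textit{$\ca$-envelopes and the Hao-Ng isomorphism for discrete groups}, Int. Math. Res. Not. IMRN (2017), 5751--5768; arXiv:1606.01513.

\bibitem{KK} E. Katsoulis and D. Kribs, \textit{Tensor algebras of $\ca$-correspondences and their $\ca$-envelopes}, J. Funct. Anal. \textbf{234} (2006), 226--233.

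\bibitem{KR} E. Katsoulis and C. Ramsey, \textit{Crossed products of operator algebras}, Mem. Amer. Math. Soc. \textbf{258} (2019); arXiv:1512.08162.

\bibitem{Katsura} T. Katsura, \textit{On $\ca$-algebras associated with $\ca$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Mey} R. Meyer, \textit{Adjoining a unit to an operator algebra}, J. Operator Theory \textbf{46} (2001), 281--288.

\bibitem{MS} M. Mukohara and Y. Suzuki, \textit{Stabilization theorem and symmetric structure of Cuntz-Pimsner algebras}, arXiv:2605.21128.

\bibitem{Par} I. A. Paraskevas, \textit{The reduced Hao-Ng isomorphism problem for product systems}, arXiv:2607.17824.

\bibitem{Seh} C. Sehnem, \textit{On $\ca$-algebras associated to product systems}, J. Funct. Anal. \textbf{277} (2019), 558--593.

\end{thebibliography}

\end{document}
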